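\documentclass[10pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Higher Dirichlet eigenvalues with a diameter constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet eigenvalues of open subsets of $\R^N$ of given diameter. In every dimension the ball is, up to null sets, the only minimizer of each of the first $N(N+3)/2$ eigenvalues, and of a number of further ones that grows exponentially with $N$. In the plane this proves the conjecture of Bogosel, Henrot and Lucardesi on the optimality of the disk for every index but six. In dimension three we find all the indices up to $53$ for which the ball is optimal. We also disprove the conjecture of Laugesen and Siudeja on eigenvalue sums: the disk does not minimize $\lambda_1+\dots+\lambda_{24}$, and in every dimension the ball fails to minimize infinitely many such sums.
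\end{abstract}

\maketitle

\section{Introduction}

This paper is about the shapes that minimize higher Dirichlet eigenvalues when the distance between their points is bounded from above. Let $N\ge2$, let $B$ be the open unit ball of $\R^N$, and let
\[
\cO=\{\Omega\subset\R^N \text{ open and nonempty}:\ |x-y|\le 2\quad \forall x,y\in\Omega\}.
\]
We write $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$ for the eigenvalues of $-\Delta$ in $H^1_0(\Omega)$, and we deal with two problems.

\medskip
\noindent\textbf{Problem (A)} Given $k\ge1$, consider
\[
\inf_{\Omega\in\cO}\lambda_k(\Omega).
\]
We ask for which $k$ the ball is a solution, and whether it is then the only one.

\medskip
\noindent\textbf{Problem (B)} Given $k\ge1$, consider
\[
\inf_{\Omega\in\cO}\Sigma_k(\Omega),\qquad \Sigma_k=\lambda_1+\dots+\lambda_k.
\]
We ask whether the ball is a solution for every $k$.

\medskip
For problem (A) we obtain:
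\begin{itemize}
\item the global optimality of the ball in explicit ranges of indices, in every dimension;
\item the uniqueness of the minimizer in these ranges;
\item the answer for all indices but six if $N=2$, and for all $k\le53$ if $N=3$.
\end{itemize}
For problem (B):
\begin{itemize}
\item a planar counterexample with $k=24$;
\item counterexamples for infinitely many $k$, in every dimension.
\end{itemize}

For $k=1$ the ball is optimal, by the Faber--Krahn and isodiametric inequalities. This route through the volume is closed for higher indices. At fixed area the disk can minimize only $\lambda_1$ and $\lambda_3$ \cite{Be}; for the local minimality of the ball for $\lambda_{N+1}$ at fixed volume, see \cite{DZ}.

Under the diameter constraint the disk does much better. After the index $2$ had been singled out in \cite{BBH}, Bogosel, Henrot and Lucardesi \cite{BHL} proved that the disk is a weak local minimizer of $\lambda_k$ among bodies of constant width exactly when
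\begin{equation}\label{list}
k\in\{1,2,3,4,5,7,8,11,12,16,17\}\cup\{27,33,34,41,42,50\};
\end{equation}
see also \cite{FB}. They conjectured that it is a global minimizer for all these indices. Antunes and Bogosel \cite{AB} explored the case $N=3$ numerically. The evidence for the ball in these works is thus perturbative or numerical. As for problem (B), Laugesen and Siudeja \cite{LS} proved that the equilateral triangle minimizes every $\Sigma_k$ among triangles of given diameter, and conjectured that the disk does so among all planar domains. Eigenvalue sums near the ball are also the subject of the recent preprint \cite{Ba}.

Our method resembles the way in which Soave, Tavares, Terracini and Zilio \cite{STTZ} handle the opposite constraint, a lower bound on the distance between two phases. They move a piece of free boundary \emph{together with the piece facing it}, so that the distance is preserved. In our setting the objects facing each other are two parallel supporting hyperplanes, and we move such pairs in two ways. First, we slide every pair by a finite amount until it is centered at the origin, and we carry along the integrals of a test function over the hyperplanes in between. This only changes the phase of the Fourier transform, so it costs no energy, and it yields global lower bounds. Second, we slide the supporting hyperplanes of the ball by a small amount. This gives the bodies of constant width used in the plane in \cite{BHL,FB}, and all our counterexamples.

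\subsection{Main results}
Let $\nu=N/2-1$, let $j_{\alpha,s}$ be the $s$-th positive zero of the Bessel function $J_\alpha$, and let $h_m$ be the dimension of the space $\cH_m$ of real spherical harmonics of degree $m$. The eigenvalues of $B$ are the numbers $j_{\nu+m,s}^2$, with $m\ge0$ and $s\ge1$, each repeated $h_m$ times. We set
\[
d_m=\binom{N+m-1}{N},\qquad e_m=\#\{i:\ \lambda_i(B)\le j_{\nu+m,1}^2\}.
\]
Thus $d_m$ is the dimension of the space of polynomials of degree less than $m$. Moreover $e_m\ge h_0+\dots+h_m$, because $j_{\alpha,1}$ increases strictly with $\alpha$.

\begin{theorem}\label{thm:bound}
For every $\Omega\in\cO$ and every integer $m\ge0$,
\[
\lambda_{d_m+1}(\Omega)\ge j_{\nu+m,1}^2 .
\]
If equality holds, then $\Omega$ is contained in a ball of radius $1$.
\end{theorem}

\begin{theorem}[Problem (A)]\label{thm:A}
Suppose that $k\le N(N+3)/2$ or, more generally, that $d_m<k\le e_m$ for some $m$. Then $B$ minimizes $\lambda_k$ in $\cO$, and every minimizer is a subset of full measure of a ball of radius $1$.
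\end{theorem}

Null sets cannot be avoided here: removing from $B$ a hyperplane through the origin does not change $\lambda_2$. For $m\ge1$ we have
\[
d_m=\frac mN\binom{N+m-1}{m},\qquad h_0+\dots+h_m=\binom{N+m-1}{m}+\binom{N+m-2}{m-1}.
\]
Hence the range $d_m<k\le e_m$ is nonempty for all $m\le N$, and for $m=N$ it contains at least $\binom{2N-2}{N-1}$ indices. In low dimension these ranges are sharp over a long initial stretch.

\begin{theorem}\label{thm:low}
\begin{enumerate}
\item Let $N=2$ and $k\notin\{27,33,34,41,42,50\}$. The disk solves problem (A) if and only if $k\in\{1,2,3,4,5,7,8,11,12,16,17\}$.
\item Let $N=3$ and $k\le53$. The ball solves problem (A) if and only if
\[
k\in[1,9]\cup[11,17]\cup[21,29]\cup[36,45].
\]
It is also a solution for $57\le k\le66$.
\end{enumerate}
\end{theorem}

The ``only if'' part of (1) is the result of \cite{BHL} recalled above. The six excluded indices are not decided here, and for them the conjecture of \cite{BHL} remains open. In $\R^3$ the ball minimizes $\lambda_{36}$ but not $\lambda_{35}$, although $\lambda_{35}(B)=\lambda_{36}(B)$. So the index $d_m+1$ in Theorem \ref{thm:bound} can be the true threshold even inside a multiple eigenvalue.

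By Theorem \ref{thm:A}, the ball solves problem (B) for $k\le N(N+3)/2$. This does not extend to all $k$, and the conjecture of \cite{LS} is false.

\begin{theorem}[Problem (B)]\label{thm:B}
For every $N\ge2$ there are infinitely many $k$ with the following property: $\Sigma_k(K)<\Sigma_k(B)$ for some smooth convex sets $K$ of constant width $2$ arbitrarily close to $B$. If $N=2$, the indices $k=24$ and $k=25$ have this property.
\end{theorem}

\begin{remark}
The harmonic analysis behind Theorem \ref{thm:bound} has a history of its own. Lemma \ref{lem:1d} is a known inequality, connected with Bohman's extremal problem \cite{EGR} and with weighted Paley--Wiener spaces \cite{Ca}; we include a proof. Related extremal problems with vanishing moments are solved in \cite{GIT}. Restricting a Fourier transform to lines through the origin is a device used in \cite{HV} and, for convex bodies, in \cite{BK}. The case $m=1$ of our moment condition defines the twisted eigenvalue of \cite{FH}. What we add is that, under a diameter constraint, these tools produce the exact higher eigenvalues of the ball and identify the cases of equality.
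\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:opt} contains the inequalities in Theorems \ref{thm:bound} and \ref{thm:A}, with an extension to fractional and higher order operators. The cases of equality are treated in Section \ref{sec:prop}. In Section \ref{sec:var} we introduce the domain variations and prove Theorem \ref{thm:low}. Problem (B) is the subject of Section \ref{sec:B}. Appendix \ref{app} provides the second order expansion of a multiple eigenvalue.

\section{Optimality of the ball for problem (A)}\label{sec:opt}

We write $S=\partial B$ and $\hat u(\xi)=\int u(x)e^{-ix\cdot\xi}\,dx$. We say that a function $g$ of one complex variable is \emph{of type one} if it is entire and $|g(z)|\le Ce^{|\im z|}$ for some $C$.

If $G$ is even and of type one, then in any dimension $M$ the function $G(|\xi|)$ is the Fourier transform of a distribution supported in the closed unit ball. Indeed, it extends to the entire function $\zeta\mapsto G(z)$ on $\mathbb C^M$, where $z^2=\zeta_1^2+\dots+\zeta_M^2$, and
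\[
2(\im z)^2=|z^2|-\re z^2\le|\zeta|^2-|\re\zeta|^2+|\im\zeta|^2=2|\im\zeta|^2 .
\]
So the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Ho} applies.

Let $B^M$ be the unit ball of $\R^M$. Let $\Phi_M$ be the even entire function such that $\Phi_M(|\xi|)$ is the Fourier transform of the first Dirichlet eigenfunction of $B^M$. Since this eigenfunction has one sign, we may normalize it so that $\Phi_M(0)=1$.

\begin{lemma}\label{lem:1d}
Let $M\ge2$ be an integer and $j=j_{M/2-1,1}$. If $g$ is of type one and $\int_\R|g(r)|^2|r|^{M+1}dr<\infty$, then
\[
\int_\R(r^2-j^2)|g(r)|^2|r|^{M-1}\,dr\ge0,
\]
with equality only if $g=g(0)\Phi_M$.
\end{lemma}

\begin{proof}
Write $g(z)=G_0(z)+zG_1(z)$, with $G_0,G_1$ even and of type one. The mixed term in $|g(r)|^2$ is odd, so the integral equals
\[
2\int_0^\infty(r^2-j^2)|G_0|^2r^{M-1}dr+2\int_0^\infty(r^2-j^2)|G_1|^2r^{M+1}dr .
\]
Now $G_0(|\xi|)$ is the Fourier transform of a function $v_0\in H^1(\R^M)$ supported in the closed unit ball, so that $v_0\in H^1_0(B^M)$. By Plancherel's theorem, the first term is a positive multiple of $\int|\nabla v_0|^2-j^2|v_0|^2$. As $j^2=\lambda_1(B^M)$, it is nonnegative, and it vanishes only if $G_0$ is a multiple of $\Phi_M$. In the same way, $G_1$ corresponds to a function in $H^1_0(B^{M+2})$. As $\lambda_1(B^{M+2})=j_{M/2,1}^2>j^2$, the second term is positive unless $G_1=0$.
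\end{proof}

Given $\Omega\in\cO$, we define
\[
c(\xi)=\frac12\Big(\sup_{x\in\Omega}x\cdot\xi+\inf_{x\in\Omega}x\cdot\xi\Big),\qquad\xi\in\R^N .
\]
This function is continuous, and $c(t\xi)=tc(\xi)$ for all real $t$. For $\theta\in S$, the translation by $-c(\theta)\theta$ centers the two supporting hyperplanes of $\Omega$ orthogonal to $\theta$. Their distance is at most $2$, and hence
\begin{equation}\label{slab}
|x\cdot\theta-c(\theta)|\le1\qquad\forall x\in\Omega,\ \theta\in S .
\end{equation}

\begin{proposition}\label{prop:poincare}
Let $\Omega\in\cO$, and let $u\in H^1_0(\Omega)$ be orthogonal in $L^2(\Omega)$ to the polynomials of degree less than $m$. Then
\[
\int_\Omega|\nabla u|^2\ge j_{\nu+m,1}^2\int_\Omega u^2 .
\]
If equality holds, there is a homogeneous polynomial $p$ of degree $m$ such that
\begin{equation}\label{eq:extremal}
\hat u(\xi)=p(\xi)\,e^{-ic(\xi)}\,\Phi_{N+2m}(|\xi|)\qquad\forall\xi\in\R^N .
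\end{equation}
\end{proposition}

\begin{proof}
Extend $u$ by zero. For $\theta\in S$ let
\[
g_\theta(z)=z^{-m}\int_\Omega u(x)\,e^{-iz(x\cdot\theta-c(\theta))}\,dx .
\]
For $l<m$, the function $(x\cdot\theta-c(\theta))^l$ is a polynomial in $x$ of degree less than $m$. So the integral vanishes to order at least $m$ at $z=0$, and $g_\theta$ is entire. By \eqref{slab} it is of type one. For real $r$ we have $\hat u(r\theta)=r^me^{-irc(\theta)}g_\theta(r)$.

Let $M=N+2m$, so that $M/2-1=\nu+m$, and let $j=j_{\nu+m,1}$. Plancherel's theorem in polar coordinates shows that $\int_\R|g_\theta|^2|r|^{M+1}dr<\infty$ for a.e.\ $\theta$, and that
\begin{equation}\label{eq:slices}
\int_\Omega\big(|\nabla u|^2-j^2u^2\big)=\frac1{2(2\pi)^N}\int_S\int_\R(r^2-j^2)|g_\theta(r)|^2|r|^{M-1}\,dr\,d\theta .
\end{equation}
By Lemma \ref{lem:1d} the right hand side is nonnegative. If it vanishes, then $g_\theta=g_\theta(0)\Phi_M$ for a.e.\ $\theta$, and by continuity for every $\theta$. Finally $g_\theta(0)=p(\theta)$, where $p(\xi)=\frac{(-i)^m}{m!}\int u(x)(x\cdot\xi)^mdx$. This gives \eqref{eq:extremal}.
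\end{proof}

\begin{proof}[Proof of the inequalities in Theorems \ref{thm:bound} and \ref{thm:A}]
The span of the first $d_m+1$ eigenfunctions of $\Omega$ contains a function $u\ne0$ satisfying the $d_m$ orthogonality conditions of Proposition \ref{prop:poincare}. Therefore
\begin{equation}\label{eq:chain0}
\lambda_{d_m+1}(\Omega)\int_\Omega u^2\ge\int_\Omega|\nabla u|^2\ge j_{\nu+m,1}^2\int_\Omega u^2 .
\end{equation}
If $d_m<k\le e_m$, it follows that
\begin{equation}\label{eq:chain}
\lambda_k(\Omega)\ge\lambda_{d_m+1}(\Omega)\ge j_{\nu+m,1}^2\ge\lambda_k(B).
\end{equation}
For $m=0,1,2$ we have $d_m=0,\,1,\,N+1$ and $h_0+\dots+h_m=1,\,N+1,\,N(N+3)/2$, respectively. So these three ranges cover all $k\le N(N+3)/2$.
\end{proof}

\subsection{Fractional and higher order operators}
Let $0\le b<a$. We denote by $\lambda^{a,b}_k(\Omega)$ the min-max values of the quotient $\int|\xi|^{2a}|\hat u|^2\big/\int|\xi|^{2b}|\hat u|^2$ on the closure of $C_c^\infty(\Omega)$ in $H^a(\R^N)$. This includes the fractional Laplacian ($b=0$, $a<1$), the clamped plate ($a=2$, $b=0$) and the buckling problem ($a=2$, $b=1$).

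\begin{proposition}
If $d_m<k\le h_0+\dots+h_m$ for some $m$, then $B$ minimizes $\lambda_k^{a,b}$ in $\cO$. In particular this holds for $k\le N(N+3)/2$.
\end{proposition}

\begin{proof}
Let $\Lambda_M$ be the infimum of $\int_0^\infty|G|^2r^{2a+M-1}dr\big/\int_0^\infty|G|^2r^{2b+M-1}dr$ over the even functions $G\neq0$ of type one with finite numerator. We apply Chebyshev's integral inequality to the increasing functions $r^2$ and $r^{2a-2b}$ and to the measure $|G|^2r^{2b+M-1}dr$. This gives $\Lambda_{M+2}\ge\Lambda_M$. Splitting each $g_\theta$ into even and odd parts and integrating in $\theta$ as above, we obtain $\lambda^{a,b}_{d_m+1}(\Omega)\ge\Lambda_{N+2m}$.

Conversely, for each $l\le m$ choose $G_l$ almost optimal for $\Lambda_{N+2l}$. Let $P$ run over an orthogonal basis of $\cH_l$, extended to homogeneous harmonic polynomials. The functions with Fourier transform $P(\xi)G_l(|\xi|)$ lie in $H^a(\R^N)$ and are supported in $\overline B$. By dilation and mollification they are limits of functions in $C^\infty_c(B)$. They are orthogonal for both quadratic forms, and their quotients are those of the $G_l$. Hence $\lambda^{a,b}_{h_0+\dots+h_m}(B)\le\Lambda_{N+2m}$.
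\end{proof}

\section{Properties of minimizers for problem (A)}\label{sec:prop}

We now show that, in case of equality, the displacements $c(\theta)$ all come from a single translation.

\begin{lemma}\label{lem:linear}
If \eqref{eq:extremal} holds for some $u\in H^1_0(\Omega)\setminus\{0\}$, then $c$ is linear.
\end{lemma}

\begin{proof}
Clearly $p\ne0$. The functions $\hat u$ and $\Phi_{N+2m}(|\cdot|)$ are real analytic, and the second equals $1$ at the origin. Hence $F=pe^{-ic}$ is real analytic near the origin. Since
\[
F(t\xi)=\sum_{l\ge0}\frac{(-i)^l}{l!}\,p(\xi)c(\xi)^l\,t^{m+l},
\]
each function $pc^l$ is a multiple of a homogeneous term of the Taylor series of $F$, and so it is a polynomial.

Taking $l=1$, we see that on a dense open set $c=p_1/p_2$, with $p_1,p_2$ coprime polynomials. Then $p_2^l$ divides $p\,p_1^l$, and therefore $p$, for every $l$. So $p_2$ is constant. By continuity $c$ is a polynomial on $\R^N$, and by homogeneity it is linear.
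\end{proof}

\begin{proof}[Conclusion of the proof of Theorems \ref{thm:bound} and \ref{thm:A}]
If $\lambda_{d_m+1}(\Omega)=j_{\nu+m,1}^2$, equality holds throughout \eqref{eq:chain0}. By Proposition \ref{prop:poincare} and Lemma \ref{lem:linear}, $c(\xi)=x_0\cdot\xi$ for some $x_0\in\R^N$. Then \eqref{slab} gives $|x-x_0|\le1$ on $\Omega$. As $\Omega$ is open, $\Omega\subset x_0+B$. This proves Theorem \ref{thm:bound}.

Let now $d_m<k\le e_m$ and $\lambda_k(\Omega)=\lambda_k(B)$. Equality holds throughout \eqref{eq:chain}, so after a translation $\Omega\subset B$. In the span of the first $k$ eigenfunctions of $\Omega$, extended by zero, take $v\ne0$ orthogonal to the first $k-1$ eigenfunctions of $B$. Its Rayleigh quotient is at most $\lambda_k(B)$, so $v$ is an eigenfunction of $B$. It is therefore real analytic in $B$, and its zero set is negligible. Since $v=0$ a.e.\ in $B\setminus\Omega$, we conclude that $|B\setminus\Omega|=0$.
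\end{proof}

\section{Domain variations for problem (A)}\label{sec:var}

From now on $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(S)$ with the uniform probability measure, and $w_l$ is the projection of $w$ onto $\cH_l$. We use Siegel's theorem \cite[\S15.28]{Wa}: for distinct integers $l,m\ge0$, the functions $J_{\nu+l}$ and $J_{\nu+m}$ have no common positive zero. In particular, the eigenvalue $j_{\nu+m,s}^2$ of $B$, which we label by $(m,s)$, has multiplicity exactly $h_m$.

Let $\eta$ be the restriction to $S$ of an odd polynomial. For small $\eps$, the function $1+\eps\eta$ is the support function of a smooth open convex set $K_\eps$. The point of $\partial K_\eps$ with outer normal $\theta$ is
\begin{equation}\label{eq:param}
x_\eps(\theta)=\theta+\eps X(\theta),\qquad X(\theta)=\eta(\theta)\theta+\nabla_S\eta(\theta).
\end{equation}
Since $X$ is even, $x_\eps(-\theta)=x_\eps(\theta)-2\theta$: facing points move together, as in \cite[Section 4]{STTZ}. The set $K_\eps$ has constant width $2$, and so $K_\eps\in\cO$.

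Fix $(m,s)$, and write $\alpha=\nu+m$ and $j=j_{\alpha,s}$. By Lemma \ref{lem:app} in the appendix, the $h_m$ eigenvalues of $K_\eps$ close to $j^2$ are
\begin{equation}\label{eq:exp}
j^2(1+\mu_i\eps^2)+O(\eps^3),
\end{equation}
where $\mu_1,\dots,\mu_{h_m}$ are the eigenvalues of the following quadratic form on $\cH_m$:
\begin{equation}\label{eq:Q}
\cQ(Y)=\sum_{l-m\text{ odd}}q_l\,\|(\eta Y)_l\|^2,\qquad
q_l=(\nu+l)^2-\alpha^2+1+2j\,\frac{J_{\nu+l}'(j)}{J_{\nu+l}(j)} .
\end{equation}

\begin{lemma}\label{lem:q}
Let $D_\pm=4(\alpha\pm1)(\alpha\pm2)-j^2$. Whenever the indices are nonnegative,
\[
q_{m\pm1}=0,\qquad q_{m\pm3}=\pm\frac{16(\alpha\pm1)^2(\alpha\pm2)}{D_\pm}.
\]
If $\eta\in\cH_3\setminus\{0\}$, then
\begin{equation}\label{eq:Q3}
\cQ(Y)=q_{m+3}\|(\eta Y)_{m+3}\|^2+q_{m-3}\|(\eta Y)_{m-3}\|^2,
\end{equation}
where we set $q_{m-3}=0$ for $m\le2$. Moreover $(\eta Y)_{m+3}\ne0$ for $Y\ne0$.
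\end{lemma}

\begin{proof}
The recurrence $x(J_{\beta-1}+J_{\beta+1})=2\beta J_\beta$ and the condition $J_\alpha(j)=0$ give
\begin{equation}\label{eq:rec}
J_{\alpha\pm2}(j)=\frac{2(\alpha\pm1)}{j}J_{\alpha\pm1}(j),\qquad J_{\alpha\pm3}(j)=\frac{D_\pm}{j^2}J_{\alpha\pm1}(j).
\end{equation}
From $xJ_\beta'=xJ_{\beta-1}-\beta J_\beta=\beta J_\beta-xJ_{\beta+1}$ we then get
\[
j\frac{J'_{\alpha\pm1}(j)}{J_{\alpha\pm1}(j)}=\mp(\alpha\pm1),\qquad
j\frac{J'_{\alpha\pm3}(j)}{J_{\alpha\pm3}(j)}=\mp(\alpha\pm3)\pm\frac{2(\alpha\pm1)j^2}{D_\pm},
\]
and the values of $q_l$ follow. If $\eta\in\cH_3$, then $(\eta Y)_l=0$ for $|l-m|>3$, which proves \eqref{eq:Q3}.

Finally, regard $\eta$ and $Y$ as harmonic polynomials. If $(\eta Y)_{m+3}=0$, then $|x|^2$ divides $\eta Y$. But $|x|^2$ is irreducible over $\R$ and divides no nonzero harmonic polynomial. Hence $Y=0$.
\end{proof}

We list the first eigenvalues of $B$, rounded to two decimals, with the indices $k$ that they occupy (see \cite[Tables 9.5 and 10.6]{AS}).
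\[
\begin{array}{crc|crc}
\multicolumn{3}{c|}{N=2}&\multicolumn{3}{c}{N=3}\\
(m,s)&j^2&k&(m,s)&j^2&k\\ \hline
(0,1)&5.78&1&(0,1)&9.87&1\\
(1,1)&14.68&2,3&(1,1)&20.19&2\text{--}4\\
(2,1)&26.37&4,5&(2,1)&33.22&5\text{--}9\\
(0,2)&30.47&6&(0,2)&39.48&10\\
(3,1)&40.71&7,8&(3,1)&48.83&11\text{--}17\\
(1,2)&49.22&9,10&(1,2)&59.68&18\text{--}20\\
(4,1)&57.58&11,12&(4,1)&66.95&21\text{--}29\\
(2,2)&70.85&13,14&(2,2)&82.72&30\text{--}34\\
(0,3)&74.89&15&(5,1)&87.53&35\text{--}45\\
(5,1)&76.94&16,17&(0,3)&88.83&46\\
(3,2)&95.28&18,19&(3,2)&108.52&47\text{--}53\\
(6,1)&98.73&20,21&(6,1)&110.52&54\text{--}66\\
(1,3)&103.50&22,23&&&\\
(4,2)&122.43&24,25&&&
\end{array}
\]

\begin{proof}[Proof of Theorem \ref{thm:low}]
For $N=2$ and $m=0,\dots,5$ we have $d_m=0,1,3,6,10,15$ and $e_m=1,3,5,8,12,17$. Theorem \ref{thm:A} gives the optimality of the disk for the eleven indices in (1). By \cite{BHL}, the disk is not a minimizer when $k$ is outside the list \eqref{list}. This proves (1).

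For $N=3$ and $m=0,\dots,6$ we have $d_m=0,1,4,10,20,35,56$ and $e_m=1,4,9,17,29,45,66$. Theorem \ref{thm:A} gives the positive statements in (2). It remains to exclude the other indices $k\le53$. On $S$ we write $x_1+ix_2=\sigma e^{i\varphi}$, and we let
\[
I_n=\langle\sigma^{2n},1\rangle=\prod_{i=1}^n\frac{2i}{2i+1}.
\]

\emph{The indices $10$, $18$--$20$, $30$--$34$ and $46$.} Here $m\le2$, and $j^2$ exceeds $4(\alpha+1)(\alpha+2)$, which equals $15,35,63$ for $m=0,1,2$. So $q_{m+3}<0$. With $\eta=\sigma^3\cos3\varphi$, Lemma \ref{lem:q} shows that $\cQ$ is negative definite. By \eqref{eq:exp}, $\lambda_k(K_\eps)<\lambda_k(B)$ for small $\eps\ne0$.

\emph{The indices $47$--$53$.} Here $m=3$, $q_6<-180$ and $0<q_0<2$. Take the same $\eta$, and let $Z=\sigma^6\cos6\varphi\in\cH_6$. A function $Y\in\cH_3$ has frequencies at most $3$ in $\varphi$, and its term in $\cos3\varphi$ is $a\eta$ for some $a\in\R$. Thus $\langle\eta Y,1\rangle=aI_3/2$ and $\langle\eta Y,Z\rangle=aI_6/4$, while $\|Z\|^2=I_6/2$. Hence
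\[
\|(\eta Y)_6\|^2\ge\frac{a^2I_6}8\ge\frac{a^2I_3^2}8=\frac12\|(\eta Y)_0\|^2,
\]
and again $\cQ$ is negative definite.

\emph{The index $35$.} This is the first index of the eigenvalue $(5,1)$, so one negative direction of $\cQ$ suffices. Take $\eta=Y=\sigma^5\cos5\varphi$ and $w=\eta Y$. Only the even degrees $l\le10$ occur in $w$, and
\[
\frac{\|w\|^2}{\|w_0\|^2}=\frac{3I_{10}}{2I_5^2}=2.97\ldots<3 .
\]
Since $J_{1/2}(x)$ is a multiple of $x^{-1/2}\sin x$ and $0<3\pi-j<0.08$, we have $q_0=-30+2j\cot j<-250$. Lemma \ref{lem:q} gives $q_4=q_6=0$ and $q_2,q_8<50$. As $j<21/2$, both $J_{21/2}(j)$ and $J_{23/2}(j)$ are positive, and so $q_{10}=102-2jJ_{23/2}(j)/J_{21/2}(j)<102$. Altogether, $\cQ(Y)\le(-250+2\cdot102)\|w_0\|^2<0$.
\end{proof}

\section{Failure of optimality for problem (B)}\label{sec:B}

In this section $\eta=\re(x_1+ix_2)^3$. The variation $K_\eps$ then couples the degrees $m$ and $m+3$. When two eigenvalues of $B$ with these degrees are very close, the lower one drops fast enough to outweigh the change in all the preceding ones.

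\subsection{The planar counterexample}
Let $N=2$, so that $\eta=\cos3\varphi$. By \eqref{eq:Q3} and the product formulas for sines and cosines, the trace of $\cQ$ on $\cH_m$ is $(q_{m+3}+q_{m-3})/2$ for every $m\ge0$. For $m\ge4$ we have moreover $\cQ(Y)=\frac14(q_{m+3}+q_{m-3})\|Y\|^2$. Let
\[
T_{m,s}=j_{m,s}^2\,(q_{m+3}+q_{m-3}).
\]
By \eqref{eq:exp} and the table, for $k=24,25$,
\[
\Sigma_k(K_\eps)-\Sigma_k(B)=\frac{\eps^2}2\bigg(\sum_{j_{m,s}<j_{4,2}}T_{m,s}+\frac{k-23}2\,T_{4,2}\bigg)+O(\eps^3).
\]
We evaluate the terms by Lemma \ref{lem:q}. The six terms of the sum with $s\ge2$ are negative. The remaining ones, $T_{0,1},\dots,T_{6,1}$, are less than
\[
100,\quad350,\quad750,\quad1500,\quad2800,\quad5500,\quad13500,
\]
respectively, with total $24500$. On the other hand, with $j=j_{4,2}$ we have $122.42<j^2<122.44$, and
\[
T_{4,2}=j^2\Big(\frac{2400}{120-j^2}+\frac{288}{j^2-24}\Big)<-10^5 .
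\]
Hence $\Sigma_k(K_\eps)<\Sigma_k(B)$ for $k=24,25$ and all small $\eps\neq0$. This is the last statement of Theorem \ref{thm:B}.

\subsection{Proof of Theorem \ref{thm:B} in any dimension}
We first show that there are arbitrarily close pairs of eigenvalues, and that their coupling does not degenerate.

\begin{lemma}\label{lem:gap}
Along a sequence $m\to\infty$ there are zeros $j$ of $J_{\nu+m}$ and $j'$ of $J_{\nu+m+3}$ such that $j/m\to2$ and $j'^2-j^2\to0$.
\end{lemma}

\begin{proof}
Let $\alpha=\nu+m$. Debye's formula \cite[\S8.41]{Wa} states that, uniformly for $x/\alpha$ in compact subsets of $(1,\infty)$,
\[
\sqrt{\pi/2}\;(x^2-\alpha^2)^{1/4}J_\alpha(x)=\cos\Big(\sqrt{x^2-\alpha^2}-\alpha\arccos\frac\alpha x-\frac\pi4\Big)+O(1/\alpha).
\]
At $x=2\alpha+3+t$, with $|t|\le1$, the phase is
\[
\alpha\Big(\sqrt3-\frac\pi3\Big)+\frac{\sqrt3}2(3+t)-\frac\pi4+O(1/\alpha).
\]
Since $\sqrt3/\pi$ is irrational, its value at $t=0$ tends to $\pi/2$ modulo $\pi$ along a sequence $m\to\infty$. Along this sequence $J_\alpha$ has a zero $j=2\alpha+3+o(1)$. For this zero, $D_+=(2\alpha+3)^2-1-j^2=o(\alpha)$.

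Let $y(x)=J_{\alpha+3}(x)/J_{\alpha+1}(j)$. By \eqref{eq:rec},
\[
y(j)=o(1/\alpha),\qquad y'(j)=\frac{2(\alpha+1)}j-\frac{\alpha+3}j\,y(j)\to1 .
\]
The coefficients of the equation $y''+y'/x+(1-(\alpha+3)^2/x^2)y=0$ are uniformly bounded on $[j-1,j+1]$, and hence so is $y''$. Therefore $y$ has a zero $j'=j+o(1/\alpha)$.
\end{proof}

\begin{lemma}\label{lem:coupling}
For every $m$ there are orthonormal families $Y_1,\dots,Y_{h_m}$ in $\cH_m$ and $Z_1,\dots,Z_{h_m}$ in $\cH_{m+3}$ such that $\sum_i\langle\eta Y_i,Z_i\rangle\ge h_m\|\eta\|^2/8$.
\end{lemma}

\begin{proof}
Since $h_{m+3}\ge h_m$, the singular value decomposition gives orthonormal families with $(\eta Y_i)_{m+3}=t_iZ_i$. Here $0\le t_i\le\max_S|\eta|=1$, so it suffices to bound $\sum t_i^2$ from below.

Let $P_l$ be the Legendre polynomial of degree $l$ in dimension $N$, with $P_l(1)=1$, and let $\kappa_l$ be its leading coefficient. Then $\kappa_0=\kappa_1=1$, and $\kappa_{l+1}/\kappa_l=(2l+N-2)/(l+N-2)\in[1,2]$ for $l\ge1$. The projection onto $\cH_l$ has kernel $h_lP_l(x\cdot y)$. Regarded as a function of $x_1$ on $S$, the polynomial $P_l$ satisfies $\|P_l\|^2=1/h_l$. By the Funk--Hecke formula,
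\[
\sum_it_i^2=h_mh_{m+3}\,\|\eta\|^2\,\langle P_3P_m,P_{m+3}\rangle=h_m\|\eta\|^2\,\frac{\kappa_3\kappa_m}{\kappa_{m+3}}\ge\frac{h_m\|\eta\|^2}8 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Below, $c_0$ and $C$ are positive constants depending only on $N$.

Extend the field $X$ in \eqref{eq:param} to an element of $C^\infty_c(\R^N,\R^N)$. For small $\eps$, the diffeomorphism $F_\eps=\mathrm{Id}+\eps X$ maps $B$ onto $K_\eps$. The map
\[
u\mapsto u^\eps=\big(u\,(\det DF_\eps)^{-1/2}\big)\circ F_\eps^{-1}
\]
sends $H^1_0(B)$ to $H^1_0(K_\eps)$ and preserves $L^2$ products. Let $\cE_\eps(u,v)=\int_{K_\eps}\nabla u^\eps\cdot\nabla v^\eps$. Written as an integral over $B$, this form has coefficients that are smooth in $\eps$. So, if $\cE'$ is its derivative at $\eps=0$,
\begin{equation}\label{eq:taylor}
\cE_\eps(u,u)\le(1+C\eps^2)\,\cE_0(u,u)+\eps\,\cE'(u,u).
\end{equation}

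Let $u,v$ be eigenfunctions of $B$ with eigenvalues $\lambda,\lambda'$. The derivative of $u^\eps$ at $\eps=0$ is $-Lu$, where $Lu=X\cdot\nabla u+\frac12u\operatorname{div}X$. On $S$ we have $Lu=\eta\,\partial_ru$, and $\int_BvLu=-\int_BuLv$. Differentiating the integral over $K_\eps$ and integrating by parts, we find
\begin{equation}\label{eq:first}
\begin{split}
\cE'(u,v)&=\int_S\eta\,\partial_ru\,\partial_rv-\int_B\big(\nabla Lu\cdot\nabla v+\nabla u\cdot\nabla Lv\big)\\
&=-\int_S\eta\,\partial_ru\,\partial_rv+(\lambda-\lambda')\int_Bv\,Lu .
\end{split}
\end{equation}
In particular $\cE'(u,u)=0$, because $\eta$ is odd and $(\partial_ru)^2$ is even.

Take a large $m$ in the sequence of Lemma \ref{lem:gap}. The numbers $j^2$ and $j'^2$ are distinct by Siegel's theorem. Call the smaller one $\lambda$ and the larger one $\lambda+\gamma$, and let $k$ be the number of eigenvalues of $B$ not exceeding $\lambda$. By Weyl's law and the relation $\lambda\sim4m^2$,
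\begin{equation}\label{eq:weyl}
k\le C\lambda^{N/2}\le Ch_m\lambda .
\end{equation}
For each $i\le h_m$, consider the two $L^2$-normalized eigenfunctions with eigenvalues $j^2,j'^2$ and with the angular parts $Y_i,Z_i$ of Lemma \ref{lem:coupling}. By Rellich's identity we can choose their signs so that their radial derivatives on $S$ are $\sqrt{2/|S|}\,jY_i$ and $\sqrt{2/|S|}\,j'Z_i$. Call $u_i$ the one with eigenvalue $\lambda$, and $v_i$ the other. For large $m$, \eqref{eq:first} and Lemma \ref{lem:coupling} give
\[
\sum_{i=1}^{h_m}\cE'(u_i,v_i)\le-2jj'\,\frac{h_m\|\eta\|^2}8+Ch_m\gamma\sqrt\lambda\le-c_0h_m\lambda .
\]

Complete the $u_i$ to an orthonormal system of eigenfunctions for $\lambda_1(B),\dots,\lambda_k(B)$. Then replace each $u_i$, $i\le h_m$, by $u_i\cos\tau+v_i\sin\tau$. The new system is still orthonormal, so the sum of the energies of its images in $H^1_0(K_\eps)$ is at least $\Sigma_k(K_\eps)$. By \eqref{eq:taylor}, for small $\eps,\tau>0$,
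\[
\Sigma_k(K_\eps)-\Sigma_k(B)\le h_m\gamma\sin^2\tau-c_0h_m\lambda\,\eps\sin2\tau+C\eps^2k\lambda .
\]
We choose $\tau=c_0\lambda\eps/\gamma$ and use \eqref{eq:weyl}, obtaining
\[
\limsup_{\eps\to0^+}\frac{\Sigma_k(K_\eps)-\Sigma_k(B)}{\eps^2}\le h_m\lambda^2\Big(C-\frac{c_0^2}\gamma\Big).
\]
Since $\gamma\to0$, the right hand side is negative for all large $m$ in the sequence. The corresponding indices $k$ tend to infinity, and the proof is complete.
\end{proof}

\appendix
\section{Second order shape derivatives}\label{app}

Expansions of eigenvalues around the disk go back to Rayleigh, and planar forms of the next lemma can be found in \cite{Be,BHL,FB}. We need it also in dimension three, so we give a proof valid for all $N$. The notation is that of Section \ref{sec:var}.

\begin{lemma}\label{lem:app}
The $h_m$ eigenvalues of $K_\eps$ that converge to $j^2=j^2_{\nu+m,s}$ as $\eps\to0$ are given by \eqref{eq:exp} and \eqref{eq:Q}.
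\end{lemma}

\begin{proof}
\textbf{Step 1:} The boundary in polar coordinates. By \eqref{eq:param},
\[
|x_\eps|=1+\eps\eta+\frac{\eps^2}2|\nabla_S\eta|^2+O(\eps^3),\qquad \frac{x_\eps}{|x_\eps|}=\theta+\eps\nabla_S\eta+O(\eps^2).
\]
Inverting the second map, we get $\partial K_\eps=\{\rho_\eps(\omega)\omega:\omega\in S\}$, where
\[
\rho_\eps=1+\eps\eta-\frac{\eps^2}2|\nabla_S\eta|^2+O(\eps^3)\quad\text{in }C^2(S).
\]

\smallskip\noindent
\textbf{Step 2:} A different expression for $\cQ$. Let $R_l(r)$ be the multiple of $r^{-\nu}J_{\nu+l}(jr)$ normalized by $R_l(1)=1$ if $l\ne m$, and by $R_m'(1)=1$ if $l=m$. Then $R_m(1)=0$, and the radial equation gives $R_m''(1)=-(N-1)$. For a polynomial $f$ on $S$ with $f_m=0$, we set
\[
Ef(r\omega)=\sum_lR_l(r)f_l(\omega),\qquad\Lambda f=\sum_lR_l'(1)f_l .
\]
The sums are finite, and $(\Delta+j^2)Ef=0$ in $\R^N$. For $Y\in\cH_m$ we have $(\eta Y)_m=0$ by parity, so we can define
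\[
AY=|\nabla_S\eta|^2Y+(N-1)\eta^2Y+2\eta\,\Lambda(\eta Y).
\]
The bilinear form $\langle AY,Y'\rangle$ is symmetric on $\cH_m$.

The eigenvalue of $-\Delta_S$ on $\cH_l$ is $(\nu+l)^2-\nu^2$. Testing the equation of $Y$ with $\eta^2Y$, we obtain
\[
\|Y\nabla_S\eta\|^2=\|\nabla_S(\eta Y)\|^2-(\alpha^2-\nu^2)\|\eta Y\|^2=\sum_l\big((\nu+l)^2-\alpha^2\big)\|(\eta Y)_l\|^2 .
\]
Moreover $R_l'(1)=-\nu+jJ'_{\nu+l}(j)/J_{\nu+l}(j)$ for $l\ne m$, and $N-1-2\nu=1$. It follows that $\langle AY,Y\rangle=\cQ(Y)$.

\smallskip\noindent
\textbf{Step 3:} Approximate eigenfunctions. Let $Y$ be an eigenvector of $\cQ$ with eigenvalue $\mu$. Then $f=\frac12(\mu Y-AY)$ satisfies $f_m=0$. We define
\[
v=R_mY-\eps E(\eta Y)-\eps^2Ef,\qquad v_\eps(x)=v\big((1+\tfrac12\mu\eps^2)x\big),
\]
so that $-\Delta v_\eps=j^2(1+\frac12\mu\eps^2)^2v_\eps$. By Step 1 and Taylor's formula, the boundary value $b_\eps(\omega)=v_\eps(\rho_\eps(\omega)\omega)$ is
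\[
b_\eps=\eps\eta Y+\frac{\eps^2}2\big(\mu-|\nabla_S\eta|^2-(N-1)\eta^2\big)Y-\eps\eta Y-\eps^2\eta\Lambda(\eta Y)-\eps^2f+O(\eps^3)=O(\eps^3)
\]
in $C^2(S)$. Let $\chi$ be smooth, equal to $0$ near $0$ and to $1$ on $[1/2,\infty)$. Then $\tilde v_\eps=v_\eps-\chi(r)b_\eps(\omega)$ belongs to $H^2\cap H^1_0(K_\eps)$, and
\[
\big\|\Delta\tilde v_\eps+j^2(1+\mu\eps^2)\tilde v_\eps\big\|_{L^2(K_\eps)}=O(\eps^3).
\]

\smallskip\noindent
\textbf{Step 4:} Counting. We apply Step 3 to an orthonormal basis of eigenvectors of $\cQ$. The Gram matrix of the resulting functions converges to a positive multiple of the identity. By the spectral theorem, an eigenvalue $\mu$ of $\cQ$ of multiplicity $n$ therefore produces at least $n$ eigenvalues of $K_\eps$ within $O(\eps^3)$ of $j^2(1+\mu\eps^2)$. For small $\eps\ne0$, the intervals corresponding to distinct values of $\mu$ are disjoint.

Finally, $(1-C|\eps|)B\subset K_\eps\subset(1+C|\eps|)B$, so $\lambda_i(K_\eps)\to\lambda_i(B)$ for every $i$. Thus exactly $h_m$ eigenvalues converge to $j^2$, and we have found all of them.
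\end{proof}

\end{document}
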